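# A short comparison proof of the profile theorem for unidirectional flow in a closing corridor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iuorio, Jankowiak, Szmolyan and Wolfram described the small-diffusion stationary profiles of a pedestrian flow model, using Fenichel theory and the blow-up analysis of folds. We give an elementary, self-contained proof. One explicit family of barriers, indexed by the flux, handles all six parameter regions and gives the rate $\varepsilon^{2/3}$ at the fold. The proof also shows that one stated rate needs a correction. In the four regions without a fold, the orbits are $O(\varepsilon)$-close away from one corner, but their Hausdorff distance has exact order $\varepsilon\log(1/\varepsilon)$.

## 1. The problem and the result

Let $k\in C^1[0,1]$ satisfy $k>0$ and $k'<0$ on $[0,1]$, as in [1, Section 4]. Write $k_0=k(0)$, $k_1=k(1)$ and $f(y)=y(1-y)$. For $\alpha,\beta\in(0,1)$ and $\varepsilon>0$, consider

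$$(kj)'=0,\qquad j=f(\rho)-\varepsilon\rho',\qquad j(0)=\alpha(1-\rho(0)),\qquad j(1)=\beta\rho(1).$$

The total flux $J=kj$ is constant, so even a weak $H^1$ solution is $C^1$. With $F[u]=k\,(f(u)-\varepsilon u')$, the problem becomes

$$F[\rho]\equiv J=\alpha k_0(1-\rho(0))=\beta k_1\rho(1).\tag{P}$$

### The singular orbits

Wherever $0<\lambda\le k(x)/4$, let

$$r_\lambda(x)=\tfrac12+\sqrt{\tfrac14-\lambda/k(x)}$$

be the larger root of $k(x)f(y)=\lambda$. The six regions $\mathcal G_i$ of [1] come in pairs. Each pair has a limiting flux $J_0$ and a slow profile $r$.

| Regions | $J_0$ | $r$ | Conditions | First / second region |
|---|---|---|---|---|
| $\mathcal G_1,\mathcal G_2$ | $k_0f(\alpha)$ | $1-r_{J_0}$ | $\alpha<\frac12,\ J_0<\frac{k_1}4,\ \beta>r(1)$ | $\beta<1-r(1)$ / $\beta>1-r(1)$ |
| $\mathcal G_3,\mathcal G_4$ | $k_1/4$ | $r_{J_0}$ | $\beta>\frac12,\ \alpha>1-r(0)$ | $\alpha<r(0)$ / $\alpha>r(0)$ |
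| $\mathcal G_5,\mathcal G_6$ | $k_1f(\beta)$ | $r_{J_0}$ | $\beta<\frac12,\ \alpha>1-r(0)$ | $\alpha<r(0)$ / $\alpha>r(0)$ |

In the notation of [1], the first row has $\alpha<\rho_f$ and $r(1)=\rho^*(\alpha)$. The second has $r(0)=1-\rho_f$, and the third has $r(0)=\rho_*(\beta)$.

Put $\rho_0=1-J_0/(\alpha k_0)$ and $\rho_1=J_0/(\beta k_1)$. Let $\gamma$ be the plane curve consisting of

- the vertical segment from $(0,\rho_0)$ to $(0,r(0))$,
- the graph of $r$,
- the vertical segment from $(1,r(1))$ to $(1,\rho_1)$.

The singular orbit, called $\Gamma^i$ in [1], and the orbit of the solution are

$$\Gamma=\{(J_0/k(x),x,y):(x,y)\in\gamma\},\qquad \Gamma_\varepsilon=\{(J/k(x),x,\rho(x)):0\le x\le1\}.$$

In the first and third rows, exactly one vertical segment is nontrivial. It lies at $x_*=1$ in the first row and at $x_*=0$ in the third. We call the point where it meets the slow arc the *corner*.

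Below, $d_H$ is the Hausdorff distance, and all estimates are for sufficiently small $\varepsilon$. Constants $c,C>0$ and implied constants depend only on $k,\alpha,\beta$, unless indicated.

**Theorem.**

**(a)** For all $\alpha,\beta\in(0,1)$ and all $\varepsilon>0$, problem (P) has exactly one solution. It satisfies $0<\rho<1$.

**(b)** In $\mathcal G_1,\mathcal G_2,\mathcal G_5,\mathcal G_6$ we have $J=J_0+O(\varepsilon)$ and, uniformly on $[0,1]$,

$$\rho(x)=r(x)+\phi\Big(\frac{x-x_*}{\varepsilon}\Big)-r(x_*)+O(\varepsilon).$$

Here $\phi$ is the layer solution: $\dot\phi=f(\phi)-J_0/k(x_*)$ and $\phi(0)=\rho_{x_*}$. For each fixed neighbourhood $U$ of the corner, every point of either orbit outside $U$ is within $C_U\varepsilon$ of the other orbit. Globally, $d_H(\Gamma_\varepsilon,\Gamma)\le C\varepsilon\log(1/\varepsilon)$.

**(c)** In $\mathcal G_3,\mathcal G_4$ we have $J=J_0+O(\varepsilon^{2/3})$ and $d_H(\Gamma_\varepsilon,\Gamma)\le C\varepsilon^{2/3}$.

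**(d)** Both Hausdorff bounds are sharp at every point of their regions. That is, $d_H\ge c\,\varepsilon\log(1/\varepsilon)$ in (b), and $d_H\ge c\,\varepsilon^{2/3}$ in (c).

### Previous results

Burger and Pietschmann [2] introduced the model and analysed straight corridors. The main theorem of Iuorio, Jankowiak, Szmolyan and Wolfram [1, Theorem 2] treats closing corridors. It asserts unique solvability for small $\varepsilon$ and $d_H(\Gamma_\varepsilon,\Gamma)=O(\varepsilon^\mu)$, with $\mu=1$ in the regions of (b) and $\mu=2/3$ in those of (c).

Their proof is the only one I know. It follows a manifold of boundary data through a three-dimensional slow–fast system. It relies on Fenichel's slow manifolds and invariant foliations [3], and on the Szmolyan–Wechselberger analysis of passage near a fold curve [4], which uses blow-up. The sequel [5] applies the same geometric approach to bottlenecks.

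### What is new

**A simpler proof.** We use only calculus and the well-posedness of scalar Lipschitz initial value problems. We use no invariant manifolds, transversality, blow-up or special functions, and no result of [1]. The central estimate says that an explicit profile at distance $m$ from the fold carries constant flux up to an error $O(\varepsilon/\sqrt m)$. Fixed $m$ gives the rate $\varepsilon$. Solving $\varepsilon/\sqrt m=m$ gives the rate $\varepsilon^{2/3}$.

**A correction.** By (d), the assertion $\mu=1$ in [1] is false if read literally as a Hausdorff bound on the whole orbits. Part (b) proves the best possible global bound. It also proves the rate $O(\varepsilon)$ for the flux, the endpoints, the whole density profile, and the orbits away from the corner. All other assertions of [1, Theorem 2] are proved as stated.

**Credit for the tools.** Adding a layer term to a slow profile is the classical boundary function method [6]. Perturbing such an approximation into barriers is the method of differential inequalities; see Nefedov [7]. Li and Zhang [8] used upper and lower solutions for a related exclusion model. A first-order comparison argument and the particle–hole symmetry appear in [1, Lemmas 4 and 2]. Lemma 1(ii) below is an analogue of Barta's eigenvalue bounds, and the angle in Section 5 is Prüfer's.

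## 2. Comparison, existence and uniqueness

Sections 2 and 3 do not use the monotonicity of $k$.

**Lemma 1.**

(i) If $u,v\in C^1[0,b]$ satisfy $u(0)\le v(0)$ and $F[u]\ge F[v]$, then $u\le v$ on $[0,b]$.

(ii) Let $\rho$ solve (P), and let $u\in C^1[0,1]$ be arbitrary. Then $J$ lies between the least and the greatest of the numbers

$$\alpha k_0(1-u(0)),\qquad F[u](x)\quad(0\le x\le1),\qquad \beta k_1u(1).$$

*Proof.* (i) The difference $z=v-u$ satisfies $\varepsilon z'\ge(1-u-v)z$ and $z(0)\ge0$. An integrating factor gives $z\ge0$.

(ii) Suppose $J$ is smaller than all these numbers. Then $u(0)<\rho(0)$ and $F[u]>F[\rho]$, so $u\le\rho$ by (i). Hence $\beta k_1u(1)\le J$, a contradiction. The other case is symmetric. ∎

**Proof of (a).** Taking a second solution as $u$ in (ii) shows that two solutions have the same flux. They therefore have the same value at $0$, and they coincide by (i).

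For existence, let $f_+=\max(f,0)$, which is globally Lipschitz. Solve

$$\varepsilon v'=f_+(v)-\lambda/k,\qquad v(0)=1-\lambda/(\alpha k_0)$$

on $[0,1]$. The quantity $\beta k_1v(1)-\lambda$ is continuous in $\lambda$. It is positive at $\lambda=0$, where $v\equiv1$. It is negative at $\lambda=\alpha k_0$, where $v(x)=-(\lambda/\varepsilon)\int_0^x ds/k(s)$. So it vanishes at some $\lambda=J\in(0,\alpha k_0)$.

For this value, $0<v(0)<1$ and $v(1)>0$, and $v'<0$ wherever $v\notin(0,1)$. Thus $v$ cannot reach $1$. It cannot reach $0$ either, because it would then stay nonpositive. So $0<v<1$, and $v$ solves (P). ∎

## 3. One family of barriers

In this section assume

$$0<J_0<k_0/4,\qquad r=r_{J_0},\qquad \alpha>1-r(0).\tag{1}$$

For $\lambda$ near $J_0$, put

$$\sigma_\lambda=2r_\lambda(0)-1,\qquad h_\lambda=1-\frac{\lambda}{\alpha k_0}-r_\lambda(0).$$

We omit the subscript when $\lambda=J_0$. Writing $a=r(0)$ and using $J_0=k_0f(a)$, we find

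$$\sigma>0,\qquad \sigma+h=\frac{a(\alpha-1+a)}{\alpha}>0,\qquad h=\frac{(1-a)(\alpha-a)}{\alpha}.\tag{2}$$

Fix a compact interval $\Lambda\subset(0,k_0/4)$, with $J_0$ in its interior, on which $\sigma_\lambda$ and $\sigma_\lambda+h_\lambda$ are positive. For $\lambda\in\Lambda$ and $t\ge0$, define

$$\psi_\lambda(t)=\frac{\sigma_\lambda h_\lambda e^{-\sigma_\lambda t}}{\sigma_\lambda+h_\lambda(1-e^{-\sigma_\lambda t})}.$$

This function solves $\dot\psi_\lambda=-\sigma_\lambda\psi_\lambda-\psi_\lambda^2$ and moves monotonically from $h_\lambda$ to $0$. Its denominator lies between $\sigma_\lambda$ and $\sigma_\lambda+h_\lambda$. Hence, uniformly in $\lambda$ and $t$,

$$c|h_\lambda|e^{-\sigma_\lambda t}\le|\psi_\lambda(t)|\le Ce^{-\sigma_\lambda t},\qquad |\partial_\lambda\psi_\lambda(t)|\le C.\tag{3}$$

Our barriers are

$$u_\lambda(x)=r_\lambda(x)+\psi_\lambda(x/\varepsilon).$$

By the choice of $h_\lambda$, they satisfy $\alpha k_0(1-u_\lambda(0))=\lambda$.

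**Lemma 2.** There is a constant $A$ with the following property. Suppose $\lambda\in\Lambda$ and $k/4-\lambda\ge m>0$ on $[0,b]\subset[0,1]$. Then, on $[0,b]$,

$$|F[u_\lambda]-\lambda|\le A\varepsilon/\sqrt m.$$

Consequently, on $[0,b]$,

$$u_\lambda\le\rho\ \text{ if }\lambda\ge J+A\varepsilon/\sqrt m,\qquad \rho\le u_\lambda\ \text{ if }\lambda\le J-A\varepsilon/\sqrt m.$$

*Proof.* Expanding $f(r_\lambda+\psi_\lambda)$ and using the equation for $\psi_\lambda$ gives the identity

$$F[u_\lambda]-\lambda=-k\Big(\varepsilon r_\lambda'(x)+2\big(r_\lambda(x)-r_\lambda(0)\big)\psi_\lambda(x/\varepsilon)\Big).$$

On $[0,b]$ we have

$$|r_\lambda'|=\frac{\lambda|k'|}{2k^{3/2}\sqrt{k/4-\lambda}}\le\frac C{\sqrt m},$$

so $|r_\lambda(x)-r_\lambda(0)|\le Cx/\sqrt m$. Also $x|\psi_\lambda(x/\varepsilon)|\le C\varepsilon$ by (3). This proves the estimate.

If $\lambda\ge J+A\varepsilon/\sqrt m$, then $F[u_\lambda]\ge J$ and $u_\lambda(0)\le\rho(0)$, so Lemma 1(i) applies. The other case is symmetric. ∎

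We can now work in the plane. Let $p$ lie on the graph of $\rho$ and let $q\in\gamma$. The distance between the corresponding points of $\Gamma_\varepsilon$ and $\Gamma$ is at least $|p-q|$ and at most $C(|p-q|+|J-J_0|)$. So it suffices to estimate $J-J_0$ and to compare the graph of $\rho$ with $\gamma$.

## 4. The regions without a fold: proof of (b)

In $\mathcal G_5$ and $\mathcal G_6$, condition (1) holds, together with

$$\beta<\tfrac12,\qquad J_0=k_1f(\beta)<\tfrac14\min k.\tag{4}$$

The substitution

$$\rho(x)\mapsto1-\rho(1-x),\qquad k(x)\mapsto k(1-x),\qquad\alpha\leftrightarrow\beta$$

preserves (P) and acts isometrically on the orbits. It turns the conditions for $\mathcal G_1$ and $\mathcal G_2$ into (1) and (4). It therefore suffices to work under (1) and (4), without assuming that $k$ is monotone. Then $x_*=0$, $r(1)=1-\beta$ and $\phi=r(0)+\psi$.

**Flux and profile.** By (4), after shrinking $\Lambda$, Lemma 2 applies with $b=1$ and a fixed $m>0$. For $u=u_{J_0}$, every number listed in Lemma 1(ii) is $J_0+O(\varepsilon)$. For the last one, note that $\beta k_1u(1)=J_0+\beta k_1\psi(1/\varepsilon)$. Hence $J=J_0+O(\varepsilon)$.

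For a large constant $K$, Lemma 2 now gives

$$u_{J_0+K\varepsilon}\le\rho\le u_{J_0-K\varepsilon}.$$

Since $\partial_\lambda u_\lambda$ is uniformly bounded by (3) and (4), we obtain

$$\rho(x)=r(x)+\psi(x/\varepsilon)+O(\varepsilon)\qquad(0\le x\le1).\tag{5}$$

**Distances.** Compare $P(x)=(x,\rho(x))$ with the following two points of $\gamma$:

$$L(x)=(0,r(0)+\psi(x/\varepsilon)),\qquad S(x)=(x,r(x)).$$

By (3) and (5),

$$|P(x)-L(x)|\le C(\varepsilon+x),\qquad |P(x)-S(x)|\le C(\varepsilon+e^{-\sigma x/\varepsilon}).$$

Put $\ell=\sigma^{-1}\varepsilon\log(1/\varepsilon)$. Pair $P(x)$ with $L(x)$ for $x\le\ell$, and with $S(x)$ for $x>\ell$. Paired points are $O(\ell)$ apart. The unpaired points of $\gamma$ are within $O(\ell)$ of the corner, and so is $P(\ell)$. Thus $d_H=O(\ell)$.

Finally, the pairs with $T\varepsilon\le x\le\ell$ and the unpaired points lie within $C(e^{-\sigma T}+\ell)$ of the corner. Given $U$, they lie in $U$ for a large fixed $T$ and small $\varepsilon$. All other pairs are at distance at most $C(1+T)\varepsilon$. ∎

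## 5. The regions with a fold: proof of (c)

Now (1) holds, $J_0=k_1/4$, $\beta>\frac12$ and $\rho_1<\frac12$. Put $\delta=\varepsilon^{2/3}$. We use Lemma 2 with $m=\delta$, so its error is $A\delta$. By (3), $|\psi_\lambda(x/\varepsilon)|\le\delta$ for $x\ge\delta$ and $\lambda\in\Lambda$.

**Step 1: the flux.** Apply Lemma 1(ii) with $u=u_{J_0-\delta}$. Its inflow term is $J_0-\delta$, and $F[u]=J_0+O(\delta)$ by Lemma 2. Its outflow term is at least $\beta k_1(\frac12-\delta)>J_0$. Hence $J\ge J_0-C\delta$.

For the upper bound, suppose that $J/k\ge\frac14+\pi^2\delta$ throughout $[1-\delta,1]$. Then $w=\rho-\frac12$ satisfies $\varepsilon w'\le-(w^2+\pi^2\delta)$ there, so

$$\frac{d}{dx}\arctan\frac{w}{\pi\sqrt\delta}\le-\frac{\pi\sqrt\delta}{\varepsilon}=-\frac\pi\delta.$$

The arctangent would drop by at least $\pi$, which is impossible. Therefore $J<(\frac14+\pi^2\delta)\,k(1-\delta)$. Together, the two bounds give $J=J_0+O(\delta)$.

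**Step 2: the barriers.** Choose a constant $K\ge1$ with $|J-J_0|+A\delta\le K\delta$, and set

$$\lambda_\pm=J_0\pm K\delta,\qquad b=1-\frac{4(K+1)}{\min|k'|}\,\delta.$$

Then $k/4-\lambda_-\ge\delta$ on $[0,1]$, and $k/4-\lambda_+\ge\delta$ on $[0,b]$. Lemma 2 gives

$$\rho\le u_{\lambda_-}\ \text{ on }[0,1],\qquad \rho\ge u_{\lambda_+}\ \text{ on }[0,b].\tag{6}$$

**Step 3: the entrance layer.** The function $r_\lambda(x)$ is $C^1$ in $(\lambda,x)$ near $(J_0,0)$. So (3) and (6) give

$$\rho(x)=r(0)+\psi(x/\varepsilon)+O(\delta)\qquad(0\le x\le\delta).$$

On this interval, $r(0)+\psi(x/\varepsilon)$ moves monotonically from $\rho_0$ to within $\delta$ of $r(0)$. Hence the graph over $[0,\delta]$ is at Hausdorff distance $O(\delta)$ from the entrance segment of $\gamma$. In particular, $\rho(\delta)=r(0)+O(\delta)$.

**Step 4: the rest of the orbit.** We treat the slow arc, the fold and the exit layer together, by viewing them as a graph over the density. They form the set $\{(X(y),y):\rho_1\le y\le r(0)\}$, where

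$$X(y)=\begin{cases}1,&y\le\frac12,\\ k^{-1}\big(J_0/f(y)\big),&\frac12\le y\le r(0),\\ 0,&y\ge r(0).\end{cases}$$

The inverse function $k^{-1}$ is Lipschitz because $k'<0$ on $[0,1]$. So $X$ is Lipschitz and nonincreasing. It therefore suffices to prove two facts:

(i) $X(\rho(x))=x+O(\delta)$ on $[\delta,1]$.

(ii) The interval $\rho([\delta,1])$ has endpoints $\rho_1+O(\delta)$ and $r(0)+O(\delta)$.

By (6),

$$\rho\le r_{\lambda_-}+\delta\ \text{ on }[\delta,1],\qquad \rho\ge r_{\lambda_+}-\delta\ \text{ on }[\delta,b].\tag{7}$$

*Proof of (i).* From $f(r_\lambda)=\lambda/k$ we get

$$k\big(X(r_\lambda(x))\big)=\min\{k_0,\ J_0k(x)/\lambda\}.$$

Thus $X(r_{\lambda_\pm}(x))=x+O(\delta)$ wherever $r_{\lambda_\pm}(x)$ is defined. Applying $X$ to (7) gives $X(\rho(x))\ge x-C\delta$ on $[\delta,1]$, and $X(\rho(x))\le x+C\delta$ on $[\delta,b]$. The second inequality also holds on $[b,1]$, because $X\le1$.

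*Proof of (ii).* By (7), the maximum lies between $\rho(\delta)$ and $r_{\lambda_-}(0)+\delta$. Both are $r(0)+O(\delta)$.

Next, $\rho(1)=J/(\beta k_1)=\rho_1+O(\delta)$, and we claim that this is the minimum. On $[\delta,b]$, (7) gives $\rho\ge\frac12-\delta>\rho(1)$. At a critical point in $(b,1)$ we have $f(\rho)=J/k=\frac14+O(\delta)$, so $\rho=\frac12+O(\sqrt\delta)>\rho(1)$. The minimum is therefore attained at $x=1$.

Steps 3 and 4 together give $d_H(\Gamma_\varepsilon,\Gamma)=O(\delta)$. ∎

## 6. Sharpness: proof of (d)

This section is not needed for (a)–(c).

**The logarithm is necessary.** Use the setting and notation of Section 4. In the four open regions we have $\alpha\ne r(0)$, after reflection if necessary. So $h\ne0$ by (2). At $x=\ell/2$, estimates (3) and (5) give

$$|\rho(x)-r(x)|\ge c\sqrt\varepsilon.$$

Since $r$ is Lipschitz, $P(\ell/2)$ is at distance at least $c\sqrt\varepsilon$ from the graph of $r$, with a smaller $c$. The rest of $\gamma$ lies on the line $x=0$, at distance at least $\ell/2$. Hence, for small $\varepsilon$,

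$$d_H(\Gamma_\varepsilon,\Gamma)\ge\frac{\varepsilon\log(1/\varepsilon)}{2\sigma}.$$

**The exponent $2/3$ is optimal.** Use the setting of Section 5, and let $d=d_H(\Gamma_\varepsilon,\Gamma)$. Then $d\to0$ by (c). Also $d>0$, since $\Gamma$ is not a graph over $x$.

By (6), $\rho(\frac12)\to r(\frac12)>\frac12$, while $\rho(1)\to\rho_1<\frac12$. So there is an interval $I\subset[\frac12,1]$ on which $\rho$ passes from $\frac12+\sqrt d$ to $\frac12$ and stays between these values.

For $x\in I$, choose $(\bar j,\bar x,\bar y)\in\Gamma$ within distance $d$ of $(J/k(x),x,\rho(x))$. Then $\bar x>0$, so $\bar x=X(\bar y)$. Moreover $\bar y\le\frac12+2\sqrt d$. Since $X(\frac12+s)=1-O(s^2)$, we get

$$\bar x=1-O(d),\qquad \bar j=J_0/k(\bar x)=\tfrac14+O(d).$$

It follows that $I$ has length $O(d)$, and that $\varepsilon|\rho'|=|f(\rho)-J/k|=O(d)$ on $I$. Integrating $\rho'$ over $I$ gives $\sqrt d\le Cd^2/\varepsilon$. Therefore $d\ge c\,\varepsilon^{2/3}$. ∎

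## References

[1] A. Iuorio, G. Jankowiak, P. Szmolyan, M.-T. Wolfram, *A PDE model for unidirectional flows: stationary profiles and asymptotic behaviour*, J. Math. Anal. Appl. 510 (2022), 126018. Statements and numbering refer to arXiv:2010.14424.

[2] M. Burger, J.-F. Pietschmann, *Flow characteristics in a crowded transport model*, Nonlinearity 29 (2016); arXiv:1502.02715.

[3] N. Fenichel, *Geometric singular perturbation theory for ordinary differential equations*, J. Differential Equations 31 (1979), 53–98.

[4] P. Szmolyan, M. Wechselberger, *Relaxation oscillations in $\mathbb R^3$*, J. Differential Equations 200 (2004), 69–104.

[5] A. Iuorio, G. Jankowiak, P. Szmolyan, M.-T. Wolfram, *Canards in a bottleneck*, arXiv:2211.16652.

[6] A. B. Vasil'eva, V. F. Butuzov, L. V. Kalachev, *The Boundary Function Method for Singular Perturbation Problems*, SIAM, 1995.

[7] N. N. Nefedov, *The method of differential inequalities for some classes of nonlinear singularly perturbed problems with internal layers*, Differ. Equ. 31 (1995), 1077–1085.

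[8] J. Li, Y. Zhang, *Existence and uniqueness of solution of the differential equation describing the TASEP-LK coupled transport process*, arXiv:1905.12235.
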